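\documentclass[11pt]{article}

\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}
\usepackage[all]{xy}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\rmA}{\mathrm{A}}
\newcommand{\rmF}{\mathrm{F}}
\newcommand{\rmK}{\mathrm{K}}
\newcommand{\rmL}{\mathrm{L}}
\newcommand{\rmS}{\mathrm{S}}
\newcommand{\FQ}{\mathrm{FQ}}
\newcommand{\FR}{\mathrm{FR}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Racks}{\mathbf{Racks}}
\newcommand{\Quandles}{\mathbf{Quandles}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{summary}{Abstract}
\newtheorem*{outline}{Outline}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

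\begin{document}

\title{\bf Product decompositions of free racks and quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{summary}
Lawson and Szymik determined the homotopy types of free simplicial racks and quandles, and the ring spectra that govern their stable homotopy theories. We give a simpler proof of both results. As functors of their generators, the free quandle and the free pointed rack are cartesian products with a common factor, which is a free group on a natural basis. This reduces the homotopy types to Milnor's theorem on free groups. It also shows that the pullback describing the ring spectrum of racks is already a pullback of sets.
\end{summary}

\section{Introduction}

Racks and quandles retain from a group the formal properties of conjugation. They are best known from the work of Joyce~\cite{Joyce} and Matveev~\cite{Matveev} on the classification of knots. Their homotopy theory, like that of any algebraic structure, rests on the free objects. For groups, these are described by Milnor's equivalence $\rmF(X)\simeq\Omega\Sigma X_+$ between the free group on a space $X$ and the loops on a suspension~\cite{Milnor}. Lawson and Szymik found the counterparts for the free quandle $\FQ(X)$ and the free rack $\FR(X)$.

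\begin{theorem}[{\cite[Thm.~1.1]{LS}}]\label{thm:A}
Let $X$ be any space. Then there are a homotopy fibration sequence
\[
\FQ(X)\longrightarrow X\times\rmS^1\longrightarrow(X\times\rmS^1)/X
\]
and an equivalence $\FR(X)\simeq\Omega\Sigma X_+\times X$, both natural in $X$.
\end{theorem}

Schwede~\cite{Schwede} associates with each pointed algebraic theory $T$ a ring spectrum $T^\st$ whose modules model the stable homotopy theory of $T$. The second main result of Lawson and Szymik compares these ring spectra, for pointed quandles and pointed racks, with the spherical group ring $\bbS[\rmA^{\pm1}]$ of an infinite cyclic group.

\begin{theorem}[{\cite[Thm.~1.2]{LS}}]\label{thm:B}
The associative ring spectra $\Quandles_\star^\st$ and $\bbS[\rmA^{\pm1}]$ are equivalent. The associative ring spectrum $\Racks_\star^\st$ is a homotopy pullback of
\[
\bbS[\rmA^{\pm1}]\xrightarrow{\ \rmA\mapsto1\ }\bbS\xleftarrow{\ \rmA\mapsto1\ }\bbS[\rmA^{\pm1}],
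\]
and its underlying spectrum is equivalent to a wedge of $0$--spheres.
\end{theorem}

The original proof, which is the only one we know of, obtains the fibration sequence first for discrete $X$, and then in general from the Bousfield--Friedlander Fibre Square Theorem~\cite[Thm.~B.4]{BF}. For Theorem~\ref{thm:B}, it establishes three pointed fibration sequences, one of them for an auxiliary theory of racks with a fixed element, and analyzes each of them on spheres. The multiplicative statements then come from the universal property of $\bbS[\rmA^{\pm1}]$ among ring spectra, the identification of $\pi_0T^\st$ with the ring that describes abelian $T$--models, and a calculation with these rings.

All of these steps can be replaced by three bijections of sets. Let $\rmK(X)\leqslant\rmF(X)$ be the group of words with exponent sum zero. We shall see that
\begin{equation}\label{eq:three}
\FQ(X)\cong\rmK(X)\times X,\qquad
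\FR_\star(X)\cong\rmK(X)\times(\bbZ_+\wedge X),\qquad
\rmK(X)\cong\rmF[\bbZ\wedge X].
\end{equation}
In the last two, $X$ is pointed, $\FR_\star$ is the free pointed rack, and $\rmF[-]$ is the reduced free group. The bijections are natural, so they hold for spaces as they stand. The first reduces the fibration sequence to Milnor's theorem. The first and third show that an explicit morphism of monads induces the equivalence $\bbS[\rmA^{\pm1}]\simeq\Quandles_\star^\st$. The first and second display the pullback as a square of product projections. Beyond covering spaces, the homotopy theory that we use consists of the classical theorems of Milnor, Freudenthal, and Whitehead.

Several ingredients have earlier sources. The subgroup of exponent sum zero is central to Eisermann's covering theory of quandles~\cite{Eisermann}, and Renaud~\cite[Sec.~2.5]{Renaud} shows that it acts freely on the free quandle, which amounts to the first bijection. The second is a natural form of the model in~\cite[Prop.~2.14]{LS}, and the third is a variation on Schreier's basis. Permutations appear as a retract of the theory of racks in~\cite[Sec.~2]{Szymik}. Lawson and Szymik already pass to covering spaces when $X$ is a sphere, and the rack half of Theorem~\ref{thm:A} is proved here just as in their paper. Our contribution is the observation that the decompositions~\eqref{eq:three} yield both theorems directly. No result of~\cite{LS} is assumed.

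\begin{outline}
Section~\ref{sec:algebra} proves the three bijections. Theorem~\ref{thm:A} is deduced in Section~\ref{sec:Milnor}, and Theorem~\ref{thm:B} in Section~\ref{sec:stable}.
\end{outline}

\begin{notation}
Spaces are simplicial sets, and functors defined on sets are applied to them degreewise. Loop spaces and homotopy fibers are formed after realization. Equivalences are weak equivalences, and a natural equivalence may be a zigzag. The circle $\rmS^1$ is any simplicial model with a single vertex $\star$. The base-point of a pointed set or space $X$ is called $p$. We write $\rmF(X)$ for the free group on all of $X$, and $\rmF[X]$ for its quotient by the relation $p=e$. Thus $\rmF(X)=\rmF[X_+]$. In $\bbZ\wedge X$, the integers are pointed at $0$, and elements are written $\langle n,x\rangle$. In $\bbZ_+\wedge X$, they have a disjoint base-point, and elements are written $[n,x]$.
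\end{notation}

\section{Racks and quandles as sets}\label{sec:algebra}

This section is pure algebra. We recall the standard models for free racks and quandles, and derive the bijections~\eqref{eq:three} from them.

\subsection{Free racks and quandles}

A \emph{rack} is a set with a binary operation $\rhd$ all of whose left multiplications $a\rhd-$ are automorphisms. It is a \emph{quandle} if $a\rhd a=a$ for all $a$.

A map from a set $X$ to a rack $R$ makes $\rmF(X)$ act on $R$ by automorphisms, with $x\cdot r=x\rhd r$ for $x\in X$. We have $(g\cdot x)\rhd r=(gxg^{-1})\cdot r$, so the elements $g\cdot x$ form a subrack. In particular, if $X$ generates $R$, then every element of $R$ has this form. The free objects have the following classical descriptions.
\begin{itemize}
\item The map $\rmF(X)\times X\to\FR(X)$, $(g,x)\mapsto g\cdot x$, is bijective; see \cite[Ex.~9]{FR} or \cite[Prop.~V.1.17]{Dehornoy}.
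\item The quandle $\FQ(X)$ is the set of conjugates of the generators in $\rmF(X)$, with $g\cdot x=gxg^{-1}$; see \cite[Thm.~4.1]{Joyce}.
\end{itemize}
Let $\deg\colon\rmF(X)\to\bbZ$ be the homomorphism that sends every generator to $1$, and let $\rmK(X)$ be its kernel. This is a subfunctor of $\rmF(X)$.

\begin{proposition}\label{prop:quandle}
For every set $X$, the natural map
\[
\rmK(X)\times X\longrightarrow\FQ(X),\qquad(k,x)\longmapsto k\cdot x,
\]
is bijective.
\end{proposition}

\begin{proof}
It is surjective because $g\cdot x=(gx^{-\deg g})\cdot x$. Suppose that $kxk^{-1}=lyl^{-1}$ with $k,l\in\rmK(X)$. Abelianizing gives $x=y$. Then $l^{-1}k$ commutes with the generator $x$, so it is a power of $x$. As its degree is zero, we have $k=l$.
\end{proof}

\subsection{Pointed racks and quandles}

A \emph{pointed rack} is a rack with a chosen element $p$ such that $p\rhd p=p$. In a quandle this condition is empty. The free pointed quandle on a pointed set $X$ is therefore $\FQ(X)$, pointed at $p$.

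A \emph{pointed permutation} is a pointed set with a bijection $\rmA$ that fixes the base-point. The free one on $X$ is
\[
\rmL(X)=\bbZ_+\wedge X,\qquad\rmA[n,x]=[n+1,x].
\]
Every pointed permutation is a pointed rack, via $a\rhd b=\rmA b$, and so is every pointed quandle. A pointed set is an example of both, via $\rmA=\id$ and $a\rhd b=b$. These comparisons of theories give a commutative square of monads on pointed sets:
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
\FR_\star(X)\ar[r]\ar[d]&\FQ(X)\ar[d]\\
\rmL(X)\ar[r]_-{\epsilon}&X
}}
\qquad\qquad
\vcenter{\xymatrix{
g\cdot x\ar@{|->}[r]\ar@{|->}[d]&g\cdot x\ar@{|->}[d]\\
[\deg g,x]\ar@{|->}[r]&x.
}}
\end{equation}

\begin{proposition}\label{prop:rack}
For every pointed set $X$, the natural map
\[
\rmK(X)\times\rmL(X)\longrightarrow\FR_\star(X),\qquad(k,[n,x])\longmapsto(kx^n)\cdot x,
\]
is bijective. Together with Proposition~\ref{prop:quandle}, it identifies the square~\eqref{eq:square} with
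\begin{equation}\label{eq:product}
\vcenter{\xymatrix@C=4em{
\rmK(X)\times\rmL(X)\ar[r]^-{\id\times\epsilon}\ar[d]_{\mathrm{pr}}&\rmK(X)\times X\ar[d]^{\mathrm{pr}}\\
\rmL(X)\ar[r]_-{\epsilon}&X.
}}
\end{equation}
\end{proposition}

\begin{proof}
The map is well-defined because $p^n\cdot p=p$. It is surjective because $X$ generates $\FR_\star(X)$ and every $g\in\rmF(X)$ can be written as $kx^n$ with $n=\deg g$. The images of $(kx^n)\cdot x$ in $\FQ(X)$ and $\rmL(X)$ are $k\cdot x$ and $[n,x]$. By Proposition~\ref{prop:quandle}, they determine $k$ and $[n,x]$. This proves injectivity and identifies the square.
\end{proof}

It remains to describe the common factor. The word $p^nx^{-n}$ is trivial if $n=0$ or $x=p$, so the following homomorphism is well-defined.

\begin{proposition}\label{prop:basis}
For every pointed set $X$, the natural homomorphism
\[
\rmF[\bbZ\wedge X]\longrightarrow\rmK(X),\qquad\langle n,x\rangle\longmapsto p^nx^{-n},
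\]
is an isomorphism.
\end{proposition}

\begin{proof}
The powers of $p$ form a Schreier transversal for $\rmK(X)$ in $\rmF(X)$. Hence $\rmK(X)$ is free on the elements $p^nxp^{-n-1}$, and so on their inverses $b_{n,x}=p^{n+1}x^{-1}p^{-n}$, where $n\in\bbZ$ and $x\neq p$. Define a homomorphism $\psi\colon\rmK(X)\to\rmF[\bbZ\wedge X]$ by
\[
\psi(b_{n,x})=\langle n+1,x\rangle\langle n,x\rangle^{-1}.
\]
It is a section of the given homomorphism, since $(p^{n+1}x^{-n-1})(p^nx^{-n})^{-1}=b_{n,x}$. Its image contains every $\langle n,x\rangle$, by induction on $|n|$ starting from $\langle0,x\rangle=e$. A surjective section is an inverse.
\end{proof}

\section{The unstable homotopy types}\label{sec:Milnor}

In this section we prove Theorem~\ref{thm:A}. The homotopical input is the following form of Milnor's theorem.

\subsection{Free simplicial groups}

\begin{theorem}[{\cite{Milnor}, \cite[V.6]{GJ}}]\label{thm:Milnor}
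For pointed spaces $Y$, there is a natural equivalence $\rmF[Y]\simeq\Omega\Sigma Y$. It carries the inclusion of the generators to the unit $Y\to\Omega\Sigma Y$.
\end{theorem}

\begin{remark}
We recall the standard argument. Let $CY$ be the reduced cone, and glue $\rmF[Y]\times CY$ to $\rmF[Y]$ along the multiplication $\rmF[Y]\times Y\to\rmF[Y]$ to obtain a space $E(Y)$. For discrete $Y$, this is the Cayley graph of a free group, a tree. In general it is the diagonal of the simplicial space $[n]\mapsto E(Y_n)$, and so it is again contractible. The group $\rmF[Y]$ acts freely on it with quotient $\Sigma Y$, which gives the equivalence. The evident map of pairs $(CY,Y)\to(E(Y),\rmF[Y])$ over $\Sigma Y$ identifies the unit.
\end{remark}

\subsection{Free simplicial racks and quandles}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For racks, we have $\FR(X)\cong\rmF(X)\times X\simeq\Omega\Sigma X_+\times X$.

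For quandles, put $B=(X\times\rmS^1)/X=\Sigma X_+$. The map from $X$ to a point induces a map $B\to\rmS^1$. Let $\widetilde B\to B$ be the pullback of the universal cover $\bbR\to\rmS^1$ along it. The composite $X\times\rmS^1\to B\to\rmS^1$ is the projection, so there is a pullback square
\[
\xymatrix{
X\times\bbR\ar[r]\ar[d]&\widetilde B\ar[d]\\
X\times\rmS^1\ar[r]&B.
}
\]
Its vertical maps are coverings, so its horizontal maps have equivalent homotopy fibers. The upper map is constant on $X\times\{0\}$, and the inclusion of this subspace is an equivalence. The homotopy fiber is therefore $X\times\Omega\widetilde B$.

By path lifting, $\Omega\widetilde B$ consists of those components of $\Omega B$ whose loops have degree zero in $\rmS^1$. The naturality of Milnor's equivalence, for the map from $X$ to a point, identifies $\Omega B\to\Omega\rmS^1$ with $\deg\colon\rmF(X)\to\bbZ$. Hence $\Omega\widetilde B\simeq\rmK(X)$, and Proposition~\ref{prop:quandle} gives
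\[
\operatorname{hofib}(X\times\rmS^1\to B)\simeq X\times\Omega\widetilde B\simeq X\times\rmK(X)\cong\FQ(X).
\]
All steps are natural in $X$, and the resulting map $\FQ(X)\to X\times\rmS^1$ is $k\cdot x\mapsto(x,\star)$.
\end{proof}

\begin{remark}
If $X$ is pointed, Propositions~\ref{prop:quandle}, \ref{prop:rack}, and~\ref{prop:basis} also give natural product decompositions
\[
\FQ(X)\simeq\Omega\Sigma(\bbZ\wedge X)\times X,\qquad
\FR_\star(X)\simeq\Omega\Sigma(\bbZ\wedge X)\times(\bbZ_+\wedge X).
\]
\end{remark}

\section{The ring spectra}\label{sec:stable}

We now evaluate the bijections of Section~\ref{sec:algebra} on spheres and deduce Theorem~\ref{thm:B}.

\subsection{Stabilization}

A functor $G$ on pointed sets that preserves the one-point set defines a spectrum $G^\st$ with spaces $G(\rmS^m)$. For a pointed theory $T$ with free model monad $G$, the ring spectrum $T^\st$ is by definition $G^\st$, with the multiplication given by assembly followed by the monad multiplication~\cite[Sec.~4]{Schwede}. Morphisms of such monads thus induce morphisms of associative ring spectra. Equivalences and homotopy pullbacks of ring spectra are detected on the underlying spectra.

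We have $\Quandles_\star^\st=\FQ^\st$ and $\Racks_\star^\st=\FR_\star^\st$, and the identity monad gives $\bbS$. The multiplication of the monad $\rmL=\bbZ_+\wedge-$ is the addition of integers. Consequently $\rmL^\st$ is the spherical group ring $\bbS[\rmA^{\pm1}]$, and $\epsilon$ induces the augmentation $\rmA\mapsto1$.

\begin{lemma}\label{lem:K}
For $m\geqslant2$, the inclusion of generators $\bbZ\wedge\rmS^m\to\rmF[\bbZ\wedge\rmS^m]\cong\rmK(\rmS^m)$ is $(2m-1)$--connected. In particular, $\rmK^\st\simeq\bigvee_{n\neq0}\bbS$.
\end{lemma}

\begin{proof}
The space $\bbZ\wedge\rmS^m$ is a wedge of $m$--spheres indexed by the non-zero integers. By Theorem~\ref{thm:Milnor}, the first claim is the Freudenthal suspension theorem for this wedge. The inclusion $\bbZ\wedge X\to\rmK(X)$ is natural in $X$, so it defines a map of spectra, and the second claim follows as $m$ grows.
\end{proof}

\subsection{The ring spectrum of quandles}

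Every pointed quandle has an underlying pointed permutation, given by $\rmA=p\rhd-$. The corresponding morphism of monads is
\[
\lambda\colon\rmL(X)\longrightarrow\FQ(X),\qquad[n,x]\longmapsto p^n\cdot x.
\]
Its composite with $\FQ(X)\to X$ is $\epsilon$.

\begin{theorem}\label{thm:quandles}
The morphism $\lambda^\st\colon\bbS[\rmA^{\pm1}]\to\Quandles_\star^\st$ is an equivalence of associative ring spectra over $\bbS$.
\end{theorem}

\begin{proof}
We have $p^n\cdot x=(p^nx^{-n})\cdot x$. By Propositions~\ref{prop:quandle} and~\ref{prop:basis}, the map $\lambda$ is therefore the composite
\[
\bbZ_+\wedge X\longrightarrow(\bbZ\wedge X)\times X\longrightarrow\rmF[\bbZ\wedge X]\times X
\]
of $[n,x]\mapsto(\langle n,x\rangle,x)$ with the inclusion of the generators.

Take $X=\rmS^m$ with $m\geqslant2$. The first two spaces are simply connected, and their reduced homology below degree $2m$ is concentrated in degree $m$. In that degree, the first map induces the isomorphism
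\[
\bbZ[\rmA^{\pm1}]\longrightarrow\big(\bbZ[\rmA^{\pm1}]/\bbZ\rmA^0\big)\oplus\bbZ,\qquad\rmA^n\longmapsto(\rmA^n,1),
\]
of abelian groups. It is thus $(2m-1)$--connected by Whitehead's theorem. So is the second map, by Lemma~\ref{lem:K}. Hence $\lambda$ induces an isomorphism on $\pi_{m+j}$ for $j\leqslant m-2$, and $\lambda^\st$ induces one on all homotopy groups.
\end{proof}

\subsection{The ring spectrum of racks}

\begin{theorem}\label{thm:racks}
The square of monads~\eqref{eq:square} induces a homotopy pullback
\[
\xymatrix@C=4em{
\Racks_\star^\st\ar[r]\ar[d]&\Quandles_\star^\st\ar[d]\\
\bbS[\rmA^{\pm1}]\ar[r]_-{\rmA\mapsto1}&\bbS
}
\]
of associative ring spectra, and $\Racks_\star^\st$ is equivalent to a wedge of $0$--spheres.
\end{theorem}

\begin{proof}
By~\eqref{eq:product}, the vertical maps are, as maps of spectra, the projections
\[
\rmK^\st\times\bbS[\rmA^{\pm1}]\longrightarrow\bbS[\rmA^{\pm1}]
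\qquad\text{and}\qquad
\rmK^\st\times\bbS\longrightarrow\bbS.
\]
The map between their homotopy fibers is the identity of $\rmK^\st$, so the square is a homotopy pullback. Moreover, $\Racks_\star^\st\simeq\rmK^\st\vee\bbS[\rmA^{\pm1}]$ is a wedge of $0$--spheres by Lemma~\ref{lem:K}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Theorem~\ref{thm:quandles} gives the first assertion. It also identifies the right-hand map in Theorem~\ref{thm:racks} with the augmentation $\bbS[\rmA^{\pm1}]\to\bbS$, and the other two assertions follow.
\end{proof}

\begin{remark}
In~\cite[Thm.~4.13]{LS}, the lower left corner of the square comes from the theory of pointed racks in which $a\rhd p=p$ for all $a$. We did not need this theory, but the two squares are easily compared. Pointed permutations satisfy the condition, so the left-hand map in~\eqref{eq:square} factors through its free model $\FR_{\mathrm{fixed}}(X)$.

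In such a rack, $p\rhd-$ commutes with all left multiplications. The group $\rmF(X)$ therefore acts through the quotient $H$ in which $p$ is central, and projection and degree give $H\cong\rmF[X]\times\bbZ$. We obtain a surjection $H_+\wedge X\to\FR_{\mathrm{fixed}}(X)$. It is injective, because the rule $[g,x]\rhd[h,y]=[gxg^{-1}h,y]$ makes its source a rack of this kind in which $g\cdot[e,x]=[g,x]$; compare~\cite[Prop.~2.17]{LS}. Thus
\[
\FR_{\mathrm{fixed}}(X)\cong\rmF[X]_+\wedge\rmL(X),
\]
and the map to $\rmL(X)$ collapses $\rmF[X]$ to a point. For $X=\rmS^m$, both $\rmF[X]$ and $\rmL(X)$ are $(m-1)$--connected, so this map is $2m$--connected. It is therefore a stable equivalence, and it identifies the square of Lawson and Szymik with that of Theorem~\ref{thm:racks}.
\end{remark}

\end{document}
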